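\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpb}{\overline{\mathbb{CP}^2}}

\begin{document}

\title{Trisections of Lefschetz fibrations via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castro and Ozbagci that the vanishing cycles of a Lefschetz fibration over $S^2$ with a section of square $-1$ determine explicit trisection diagrams of the total space and of its blow-down. The diagrams are given by a formula. Two of the cut systems are standard, and the third is the image of the first under a product of Dehn twists copied from the monodromy factorization. The proof rests on handle cancellation and on Lickorish's description of $\pm1$ surgery, and it uses no relative trisections. The method also applies to sections of any square.
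\end{abstract}

\maketitle

\section{Introduction}

A $(g,k)$-trisection, in the sense of Gay and Kirby \cite{gk}, cuts a closed $4$-manifold into three copies of $\natural^k S^1\times B^3$ arranged around a surface $\Si$ of genus $g$. The manifold can be rebuilt from three systems of curves $\alpha,\beta,\gamma$ on $\Si$. A Lefschetz fibration is also recorded by curves on a surface, its vanishing cycles. Castro and Ozbagci \cite[Theorem 3.7]{co} showed how to pass from the second description to the first, and our purpose is to give a simpler proof of their result.

{\bf Theorem \ref{thm:main}.} {\em Let $X\to S^2$ be a genus $p$ Lefschetz fibration on a closed $4$-manifold, with $n$ singular fibers and a section of square $-1$, and let $\widetilde X$ be the blow-down of $X$ along the section. Then $X$ has a $(2p+n+2,2p)$-trisection and $\widetilde X$ has a $(2p+n+1,2p)$-trisection, each with an explicit diagram determined by the vanishing cycles.}

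The diagram of $\widetilde X$ is easy to describe. Remove from the fiber a disk around the section, and call the result $P$. Let $\lambda_1,\dots,\lambda_n\subset P$ be the vanishing cycles, and let $\lambda_{n+1}$ be parallel to $\del P$. The double of $P$ carries the standard Heegaard diagram of $\#^{2p}S^1\times S^2$. Stabilize it once beside each $\lambda_i$ to get $(\Si,\alpha,\beta)$, and reroute $\lambda_i$ over its own new handle to get a curve $c_i$. Then
$$\gamma=D(c_{n+1})^{-1}D(c_n)\cdots D(c_1)(\alpha),$$
where $D(c)$ is the right-handed Dehn twist about $c$. The diagram of $X$ has one more handle and one more twist.

The proof in \cite{co} splits $X$ into two achiral Lefschetz fibrations over the disk. It converts each into a relative trisection by the results of Castro, Gay and Pinz\'on-Caicedo \cite{cgp}, and then establishes gluing theorems for relative trisections and for their diagrams. The curves that cross the gluing circle are found by the arc sliding algorithm of \cite{cgp}.

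Two other routes are known. Gay \cite{g} trisects Lefschetz pencils, and hence $\widetilde X$, by dividing the base into three bigons and modifying the pieces near the critical points and base points. In \cite[Remark 9]{g} he sketches how a diagram could be found. Baykur and Saeki \cite{bs} trisect all Lefschetz fibrations over $S^2$ by homotopies of generic maps, and Hayano \cite{h} gives an algorithm that follows the curves through such homotopies.

We work instead with the usual handle decomposition of $X$. Two sectors are neighborhoods of punctured regular fibers. The third is a thickened handlebody together with all of the $2$-handles, and it is a $1$-handlebody because each $2$-handle cancels the $1$-handle made for it. Lickorish's relation between surgery and Dehn twists \cite{l} then produces all of the $\gamma$ curves at once. No gluing theorem, local trisection model or sliding algorithm is needed.

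The ingredients have the following sources. Our division into sectors is that of Gay and Kirby \cite[Lemma 14]{gk}; see also \cite[Proposition 4.2]{msz}. We reprove it in the form that we need. One torus for each vanishing cycle already appears in \cite{g,cgp}, and the two auxiliary curves in Lemma~\ref{lem:handles} are those of \cite[Lemma 3.2]{co}. Successive Dehn twists of a cut system on a doubled fiber are used in \cite{is,cimssw} to obtain multisections, with many sectors, of Lefschetz fibrations over the disk.

The saving in our argument comes from leaving the attaching circles at different depths below $\Si$, so that their projections $c_i$ are free to cross. By comparison, Kepplinger's general algorithm \cite{ke} embeds the attaching link in $\Si$ by adding handles at the crossings. Isoshima \cite{i} has applied that algorithm to the elliptic surfaces and removed the excess handles by destabilization.

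In Section~\ref{sec:square} we show that a section of any square $e$ leads to a similar formula for a $(2p+n+2,2p)$-trisection diagram of $X$. In this situation, Isoshima and Yabuguchi \cite{iy} used gluing to obtain a $(2p+n+|e|+5,2p+1)$-trisection diagram for the connected sum of $X$ with $|e|$ copies of $\cp$ or $\cpb$.

{\bf Conventions:} Manifolds are smooth, compact, connected and oriented, and corners are rounded without comment. We write $Z_k=\natural^kS^1\times B^3$. In a product of Dehn twists the rightmost factor acts first. The framing of a curve lying on a surface is measured against the framing given by that surface. Each singular fiber of a Lefschetz fibration contains one critical point.

\section{Twisting Heegaard diagrams}

A \emph{cut system} for a $3$-dimensional handlebody is the boundary of a family of disjoint, properly embedded disks which cut it into a ball.

\begin{definition}
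A \emph{$(g,k)$-trisection} of a closed $4$-manifold is a decomposition $X=X_1\cup X_2\cup X_3$ into copies of $Z_k$ with disjoint interiors, such that
$$H_\alpha=X_1\cap X_2,\qquad H_\beta=X_1\cap X_3,\qquad H_\gamma=X_2\cap X_3$$
are genus $g$ handlebodies with common boundary $\Si=X_1\cap X_2\cap X_3$. If $\alpha,\beta,\gamma$ are cut systems for these handlebodies, then $(\Si,\alpha,\beta,\gamma)$ is a \emph{diagram} of the trisection. We orient $\Si$ as the boundary of $H_\alpha\subset\del X_1$.
\end{definition}

The definitions in \cite{gk,co} also ask that the three Heegaard splittings and their diagrams be standard. It is well known that this is automatic. Indeed, $\del Z_k$ has only one Heegaard splitting of each genus $g\geq k$ up to diffeomorphism \cite{w}, every self-diffeomorphism of $\del Z_k$ extends over $Z_k$ \cite{lp}, and any two cut systems for a handlebody differ by handleslides \cite{j}.

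Let $H$ be a handlebody with boundary $\Si$, and let $\Si\times[0,1]\subset H$ be a collar with $\Si\times\{1\}=\del H$. Let $c_1,\dots,c_m$ be simple closed curves on $\Si$, which may intersect one another, and let $s_1,\dots,s_m\in\{\pm1\}$. By the \emph{stack} of these curves with these signs we mean the link
$$\bigcup_{i=1}^m c_i\times\{t_i\}\subset H,\qquad 0<t_1<\dots<t_m<1,$$
with framing $-s_i$ on the $i$th component. The first lemma is Lickorish's observation \cite{l}.

\begin{lemma}\label{lem:twist}
If $\alpha$ is a cut system for $H$, then surgery on the stack turns $H$ into a handlebody with boundary $\Si$ and cut system $\Phi(\alpha)$, where
\begin{equation}\label{eq:phi}
\Phi=D(c_m)^{s_m}\cdots D(c_1)^{s_1}.
\end{equation}
\end{lemma}

\begin{proof}
Cut $H$ along each $\Si\times\{t_i\}$, and reglue the point $x$ on the lower side to $D(c_i)^{s_i}(x)$ on the upper side. The collar remains a product, and in it $\alpha\times\{0\}$ is parallel to $\Phi(\alpha)\times\{1\}$. The result is thus a handlebody with cut system $\Phi(\alpha)$.

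It remains to identify the regluing with the surgery. The twist $D(c_i)$ is supported in an annulus $A=S^1\times[0,1]$, where it is $(\theta,u)\mapsto(\theta+2\pi u,u)$ in oriented coordinates. So the $i$th regluing changes only the attaching map of a thin solid torus $A\times[t_i,t_i+\eta]$. Let $\ell$ be its longitude in the $\theta$ direction, and put $\sigma=\{0\}\times[0,1]\subset A$. The positive meridian $\mu=\del(\sigma\times[t_i,t_i+\eta])$ runs along $\sigma$ on the bottom face, with $u$ increasing. This arc is now glued to $D(c_i)^{-s_i}(\sigma)$. Hence the meridian disk is attached along $\mu-s_i\ell$, which is surgery with framing $-s_i$.
\end{proof}

\begin{lemma}\label{lem:sectors}
Let a closed $4$-manifold $X$ be built from $X_1\cong Z_k$ by attaching $2$-handles $h_1,\dots,h_m$ and then gluing on $Z\cong Z_k$. Let $\del X_1=H_\alpha\cup H_\beta$ be a Heegaard splitting of genus $k+m$ with diagram $(\Si,\alpha,\beta)$. Assume that the framed attaching link is the stack in $H_\alpha$ of curves $c_1,\dots,c_m$ with signs $s_1,\dots,s_m$, and that $\alpha$ contains curves $a_1,\dots,a_m$ such that
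\begin{equation}\label{eq:dual}
\text{$c_i$ crosses $a_i$ exactly once and is disjoint from $a_j$ for $j\neq i$.}
\end{equation}
Then $(\Si,\alpha,\beta,\Phi(\alpha))$, with $\Phi$ as in \eqref{eq:phi}, is a diagram of a $(k+m,k)$-trisection of $X$.
\end{lemma}

\begin{proof}
Insert a collar $\del X_1\times I$ between $X_1$ and the rest of $X$, and set
$$X_2=(H_\alpha\times I)\cup h_1\cup\dots\cup h_m,\qquad X_3=(H_\beta\times I)\cup Z.$$
Then $X_1\cap X_2=H_\alpha$ and $X_1\cap X_3=H_\beta$. The intersection $X_2\cap X_3$ is the surgered copy of $H_\alpha$, extended by the collar $\Si\times I$. By Lemma~\ref{lem:twist}, it is a handlebody with cut system $\Phi(\alpha)$.

The sector $X_3$ is $Z$ with a collar added along part of its boundary, so $X_3\cong Z_k$. To identify $X_2$, choose the disks bounded by $\alpha$ to meet the collar in $H_\alpha$ in $\alpha\times[0,1]$. Their products with $I$ are the cocores of the $1$-handles of $H_\alpha\times I\cong Z_{k+m}$. By \eqref{eq:dual}, the handle $h_i$ runs exactly once over the $1$-handle belonging to $a_i$, and avoids the one belonging to $a_j$ for $j\neq i$. These $m$ pairs of handles therefore cancel. What remains is the $0$-handle and $k$ of the $1$-handles, so $X_2\cong Z_k$.
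\end{proof}

Next we arrange condition \eqref{eq:dual} by stabilizing once for each $2$-handle. Let $P$ be a surface with nonempty boundary and first Betti number $k$, so that $P\times B^2\cong Z_k$. Consider a word
$$w=D(\lambda_m)^{s_m}\cdots D(\lambda_1)^{s_1},\qquad s_i=\pm1,$$
where the $\lambda_i$ are simple closed curves in general position in the interior of $P$. They may be separating or null-homotopic. Choose points $\theta_1,\dots,\theta_m$ in counterclockwise order on $\del B^2$. We denote by $M(w)$ the result of attaching $2$-handles to $P\times B^2$ along the curves $\lambda_i\times\{\theta_i\}\subset P\times\{\theta_i\}$ with framings $-s_i$.

\begin{definition}\label{def:diagram}
The $4$-tuple $\T(w)=(\Si,\alpha,\beta,\gamma)$ is constructed as follows.
\begin{enumerate}[i)]
\item Let $\Si_0=\del(P\times[0,1])$ be the double of $P$, and identify $P$ with $P\times\{1\}$. Choose $k$ disjoint arcs, transverse to the $\lambda_i$, which cut $P$ into a disk. Let $d\subset\Si_0$ consist of their doubles.
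\item Choose disjoint disks $\Delta_1,\dots,\Delta_m\subset P\setminus d$, where $\Delta_i$ meets $\lambda_i$ in one arc and misses the other $\lambda_j$. Form $\Si$ from $\Si_0$ by taking, for each $i$, the connected sum with a torus $T_i$ at a point of $\Delta_i\setminus\lambda_i$. Let $a_i,b_i\subset T_i$ be simple closed curves which cross once.
\item Let $c_i$ be the band sum of $\lambda_i$ and $b_i$ along a band in $\Delta_i\#T_i$ that misses $a_i$.
\item Set
\begin{gather*}
\alpha=d\cup a_1\cup\dots\cup a_m,\qquad \beta=d\cup b_1\cup\dots\cup b_m,\\
\gamma=D(c_m)^{s_m}\cdots D(c_1)^{s_1}(\alpha).
\end{gather*}
\end{enumerate}
\end{definition}

The surface $\Si$ has genus $k+m$, and \eqref{eq:dual} holds by construction.

\begin{proposition}\label{prop:word}
If a closed $4$-manifold $X$ is the union of $M(w)$ and a copy of $Z_k$ along their boundaries, then $\T(w)$ is a diagram of a $(k+m,k)$-trisection of $X$.
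\end{proposition}

\begin{proof}
Put $X_1=P\times B^2$. Regard $B^2$ as a square with one side $J\cong[0,1]$, oriented counterclockwise, containing $\theta_1,\dots,\theta_m$ in this order. Then $X_1$ is the product of the handlebody $H=P\times J$ with an interval. Hence $\del X_1$ is the double of $H$, and it has the Heegaard diagram $(\Si_0,d,d)$. After we slide the $\theta_i$ toward the terminal point of $J$, the attaching link is the stack of $\lambda_1,\dots,\lambda_m$ in $H$.

Stabilize this splitting at the $m$ points chosen in ii). This gives a splitting $\del X_1=H_\alpha\cup H_\beta$ with diagram $(\Si,\alpha,\beta)$. The stabilizations take place in small balls disjoint from the annuli $\lambda_i\times[0,1]$ in the collar, so the attaching link is now the stack of $\lambda_1,\dots,\lambda_m$ in $H_\alpha$.

The curves $b_i$ bound disjoint disks $E_i\subset H_\beta$. Since $b_i$ misses every $\lambda_j$, the disks
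$$(b_i\times[t_i,1])\cup E_i$$
are disjoint from the link and from each other. Each of them induces the surface framing on its boundary $b_i\times\{t_i\}$. Place the $i$th band of iii) in the level $t_i$, and push $\lambda_i\times\{t_i\}$ along this band and across the $i$th disk. This is an isotopy of framed links in $\del X_1$, and it ends at the stack of $c_1,\dots,c_m$ with the same signs. Lemma~\ref{lem:sectors} now applies.
\end{proof}

\section{Trisecting the fibration and its blow-down}\label{sec:main}

Let $\pi:X\to S^2$ be a genus $p$ Lefschetz fibration with $n$ singular fibers and a section $S$. Since $\pi$ is a submersion along $S$, the section has a tubular neighborhood $N$ on which $\pi$ is a disk bundle projection. Write $S^2$ as a union of two disks $B_+\cup B_-$, with all of the critical values in the interior of $B_+$. Then
$$X=W\cup N\cup Z,$$
where $W$ and $Z$ are the parts of $X\setminus\operatorname{int}N$ over $B_+$ and $B_-$. Both have as regular fiber a genus $p$ surface $P$ with one boundary circle. In particular, $Z\cong P\times B_-\cong Z_{2p}$.

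Let $\lambda_1,\dots,\lambda_n\subset P$ be the vanishing cycles of $W\to B_+$, for a system of vanishing paths numbered counterclockwise, and put
$$w=D(\lambda_n)\cdots D(\lambda_1).$$
The only fact that we quote about Lefschetz fibrations is their standard handle decomposition (\cite{k}, \cite[Section 8.2]{gs}). It says that $W$ is obtained from the neighborhood $P\times B^2$ of a regular fiber by attaching $2$-handles with framing $-1$ along the vanishing cycles, placed in successive fibers over $\del B^2$. That is, $W\cong M(w)$. Under this identification, the solid torus $W\cap N$ with its circle fibers becomes $\del P\times B^2$.

Let $\delta\subset P$ be a curve parallel and close to $\del P$, and let $\varepsilon\subset P$ bound a small disk. Define
$$w_1=D(\delta)^{-1}\,w,\qquad w_2=D(\varepsilon)\,D(\delta)^{-1}\,w.$$
These are words of lengths $n+1$ and $n+2$, and are not to be simplified in the mapping class group.

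\begin{lemma}\label{lem:handles}
If $S$ has square $-1$ and $\widetilde X$ is the blow-down of $X$ along $S$, then $\widetilde X\cong M(w_1)\cup_\del Z$ and $X\cong M(w_2)\cup_\del Z$.
\end{lemma}

\begin{proof}
Blowing down replaces $N$ by the ball $B^4\subset\mathbb C^2$, in such a way that $\pi|_{\del N}$ becomes the Hopf fibration. Thus $\widetilde X=W\cup B^4\cup Z$. The solid torus $W\cap B^4$ is the union of the Hopf fibers over $B_+$, so it is unknotted in $\del B^4$. This means that $B^4$ is a $2$-handle attached to $W$ along $\del P\times B^2$, and that its framing is the Seifert framing in $\del B^4$.

Two Hopf fibers have linking number $+1$. In $\del B^4$, therefore, the Seifert framing is $-1$ relative to the product framing of $\del P\times B^2$. The solid torus has the opposite orientation in $\del W$, so there the framing is $+1$. We may push $\del P\times\{0\}$ radially to $\del P\times\{\theta_{n+1}\}$, and then inside that fiber to $\delta\times\{\theta_{n+1}\}$. This isotopy avoids the other handles and takes the product framing to the surface framing. Hence $W\cup B^4\cong M(w_1)$.

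The last handle of $M(w_2)$ is attached along a $(-1)$-framed unknot which is split from the other attaching circles. So $M(w_2)\cong M(w_1)\#\cpb$, and the second claim follows from $X\cong\widetilde X\#\cpb$.
\end{proof}

\begin{theorem}[Castro and Ozbagci \cite{co}]\label{thm:main}
Let $X\to S^2$ be a genus $p$ Lefschetz fibration on a closed $4$-manifold, with $n$ singular fibers and a section of square $-1$, and let $\widetilde X$ be the blow-down of $X$ along the section. Then $X$ has a $(2p+n+2,2p)$-trisection and $\widetilde X$ has a $(2p+n+1,2p)$-trisection, each with an explicit diagram determined by the vanishing cycles.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:handles}, Proposition~\ref{prop:word} applies with $k=2p$ to $X$ and the word $w_2$, and to $\widetilde X$ and the word $w_1$. The diagrams are $\T(w_2)$ and $\T(w_1)$.
\end{proof}

\begin{remark}
The achiral version of the theorem, also noted in \cite{co}, has the same proof. A negative critical point contributes a handle with framing $+1$, and so a letter $D(\lambda_i)^{-1}$ in $w$.
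\end{remark}

\begin{remark}
For a genus $p$ Lefschetz pencil with $r$ base points, $P$ has $r$ boundary circles, with parallel curves $\delta_1,\dots,\delta_r$. The proof of Lemma~\ref{lem:handles} applies to the ball around each base point. Hence $\T(D(\delta_r)^{-1}\cdots D(\delta_1)^{-1}w)$ is a diagram of a $(2p+2r+n-1,\,2p+r-1)$-trisection. These are the parameters of \cite[Theorem 3]{g}.
\end{remark}

\section{Examples of diagrams}

\subsection{The projective plane}
This example checks the signs. For the pencil of lines in $\cp$, the surface $P$ is a disk and $w$ is empty. The surface of $\T(w_1)$ is a torus, on which $c_1$ is isotopic to $b_1$. Orient the curves so that $a_1\cdot b_1=1$. Then $\gamma=D(b_1)^{-1}(a_1)$ has class $a_1+b_1$, and we recover the curves $(1,0)$, $(0,1)$, $(1,1)$ which describe $\cp$ in \cite{gk}. The letter $D(\varepsilon)$ adds a torus carrying $(1,0)$, $(0,1)$, $(1,-1)$, which is the diagram of $\cpb$.

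\subsection{The surfaces $E(1)$ and $H'(1)$}
These are the two fibrations treated in \cite[Section 4]{co}. For the rational elliptic surface $E(1)$ we have $p=1$ and $w=(D(y)D(x))^6$, where $x$ and $y$ cross once. The curves $c_1,\dots,c_{12}$ are alternately copies of $x$ and of $y$, each rerouted over its own torus, while $c_{13}$ and $c_{14}$ come from $\delta$ and $\varepsilon$. The $(16,2)$-trisection diagram has
$$\gamma=D(c_{14})D(c_{13})^{-1}D(c_{12})\cdots D(c_1)(\alpha).$$

For the Horikawa surface $H'(1)$ we have $p=2$ and
$$w=(D(x_1)D(x_2)D(x_3)D(x_4))^{10},$$
where $x_1,\dots,x_4$ form a chain. Now $c_1,\dots,c_{40}$ are rerouted copies of $x_4,x_3,x_2,x_1$, repeated ten times, and
$$\gamma=D(c_{42})D(c_{41})^{-1}D(c_{40})\cdots D(c_1)(\alpha)$$
gives a $(46,4)$-trisection diagram. Omitting the last torus and the twist $D(c_{42})$ gives a $(45,4)$-trisection diagram of the blow-down.

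\section{Sections of arbitrary square}\label{sec:square}

We keep the notation of Section~\ref{sec:main}, but allow $S$ to have any square $e$. Carry out steps i)--iii) of Definition~\ref{def:diagram} for the $n+1$ curves $\lambda_1,\dots,\lambda_n,\delta$. On the resulting surface, let $\lambda_{n+2}$ be a parallel copy of $a_{n+1}$. As in steps ii) and iii), add one more torus beside $\lambda_{n+2}$, away from all of the other curves, and let $c_{n+2}$ be the band sum of $\lambda_{n+2}$ and $b_{n+2}$. Call the final surface $\Si$, define $\alpha$ and $\beta$ as in step iv), and put
\begin{gather*}
c'_{n+1}=D(a_{n+1})(c_{n+1}),\qquad c'_{n+2}=D(a_{n+2})^{e+1}(c_{n+2}),\\
\gamma=D(c'_{n+2})\,D(c'_{n+1})\,D(c_n)\cdots D(c_1)(\alpha).
\end{gather*}

\begin{theorem}
If the section has square $e$, then $(\Si,\alpha,\beta,\gamma)$ is a diagram of a $(2p+n+2,2p)$-trisection of $X$.
\end{theorem}

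\begin{proof}
Let $N_\pm\cong B^2\times B_\pm$ be the parts of $N$ over $B_\pm$. Then $N_+$ is a $2$-handle attached to $W$ along $\del P\times B^2$ with the product framing, that is, along $\delta$ with framing $0$. Its cocore is $S\cap N_+$. Next, $N_-$ is a $2$-handle with core $S\cap N_-$, attached along the belt circle of $N_+$. Its framing relative to the cocore is $S\cdot S=e$. So we may attach $N_-$ along a small meridian of the attaching circle of $N_+$, with framing $e$ relative to the meridian disk. The rest of $X$ is $Z\cong Z_{2p}$.

As in the proof of Proposition~\ref{prop:word}, stabilize and move the first $n+1$ attaching circles to $c_i\times\{t_i\}$, carrying the meridian along. For $t_{n+2}>t_{n+1}$, the curve $\lambda_{n+2}\times\{t_{n+2}\}$ bounds a disk in $H_\alpha$ which is vertical in the collar. This disk induces the surface framing, is pierced once by $c_{n+1}\times\{t_{n+1}\}$, and misses the first $n$ circles. We may thus take its boundary as the meridian. One more stabilization and isotopy moves it to $c_{n+2}\times\{t_{n+2}\}$. Now \eqref{eq:dual} holds, and the framings are $-1,\dots,-1,0,e$.

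To correct the last two framings, extend $D(a_i)^q$ over $H_\alpha$ as a $q$-fold twist along the disk bounded by $a_i$, preserving the levels of the collar. By \eqref{eq:dual}, a single strand of the link passes through this disk. The twist therefore preserves the isotopy class of the link and adds $q$ to the framing of the $i$th component, just as $D(\mu)^q$ takes $\ell$ to $\ell+q\mu$ on the boundary of a solid torus. It follows that $c_i\times\{t_i\}$ with framing $f$ can be replaced by $D(a_i)^{f+1}(c_i)\times\{t_i\}$ with framing $-1$.

After this replacement for $i=n+1$ and $i=n+2$, the attaching link is the stack of $c_1,\dots,c_n,c'_{n+1},c'_{n+2}$ with all signs positive. These curves still satisfy \eqref{eq:dual}, so Lemma~\ref{lem:sectors} completes the proof.
\end{proof}

\end{document}
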